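\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\RS}{\overline{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Canonical extensions of holomorphic motions]
{Canonical extensions of holomorphic motions and holomorphic disks in Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a holomorphic motion of an arbitrary closed set over the unit disk. For every $r<1$, we construct an extension to the sphere over the disk of radius $r$ that is natural under rational maps, continuous in the motion, and real-analytic off the set. The canonical extension of Bers and Royden is limited to $r=1/3$. Our construction also lifts holomorphic disks in the universal Teichm\"uller space with a pointwise bound of Ahlfors--Weill type. This yields the lifting theorem for the little, integrable, BMO and VMO Teichm\"uller spaces. As a further application, every holomorphic disk through the base point of any Teichm\"uller space becomes, after an arbitrarily small shrinking, the projection of a linear family $\lambda\nu$ of Beltrami coefficients. Each of these results fails for $r=1$.
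\end{abstract}

\maketitle

\section{Introduction}

A conformal mapping onto a quasidisk has many quasiconformal extensions, and many arguments in Teichm\"uller theory depend on selecting a good one. The extension of Ahlfors and Weill \cite{AW} is good in three respects. It is compatible with M\"obius transformations, its complex dilatation is controlled pointwise by the Schwarzian derivative, and it depends holomorphically on the mapping. However, it exists only near the base point of the Teichm\"uller space.

Farther away, these properties have been recovered by different methods. The barycentric extension \cite{DE} has the first. Loewner chains give the second near the boundary when the Schwarzian derivative is small there, as Becker \cite{Bec} showed on the disk and Wei and Matsuzaki \cite{WM} on the half-plane. The third cannot in general hold on a whole Teichm\"uller space \cite{Ea}, but the theory of holomorphic motions provides it along a disk of parameters. In this paper, we obtain all three at once along any closed holomorphic disk.

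Let $\D_r:=\{|\lambda|<r\}$ and $\D:=\D_1$. Throughout, $E$ is a closed subset of the Riemann sphere $\RS$ with at least three points. A \emph{holomorphic motion} of $E$ over $\D_r$ is a family of injections $h_\lambda:E\to\RS$, $\lambda\in\D_r$, such that $h_0$ is the identity and $h_\lambda(z)$ is holomorphic in $\lambda$ for each $z$. We put $E_\lambda:=h_\lambda(E)$ and denote $\partial/\partial\lambda$ by a dot. After the work of Ma\~n\'e, Sad and Sullivan \cite{MSS} and of Sullivan and Thurston \cite{ST}, two extension theorems were established in \cite{BR} and \cite{Sl91}.

\begin{theorem}[Bers--Royden; S\l odkowski]\label{known}
Let $h$ be a holomorphic motion of $E$ over $\D$.
\begin{enumerate}
\item[(i)] Over $\D_{1/3}$, it has a unique extension to a holomorphic motion of $\RS$ whose complex dilatations are harmonic off $E$.
\item[(ii)] Over $\D$, it has some extension to a holomorphic motion of $\RS$.
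\end{enumerate}
\end{theorem}

The extension in (i) is real-analytic off $E$, and its uniqueness makes it compatible with conformal dynamics (see \cite{MS}). The extension in (ii) is obtained through choices and subsequential limits. It can be made equivariant under a group \cite{EKK}, but it comes with no smoothness, no continuous dependence on $h$, and no local estimate. S\l odkowski \cite{Sl97} later constructed natural extensions for real-analytic families of real-analytic Jordan curves over the closed disk. Our first result gives a canonical extension for every set and every radius less than $1$.

\begin{theorem}\label{main1}
Fix $0<r<1$. To every holomorphic motion $h$ of a closed set $E$ over $\D$, one can assign a holomorphic motion $H$ of $\RS$ over $\D_r$ extending $h$, so that the following hold.
\begin{enumerate}
\item[(i)] $H$ is real-analytic on $\D_r\times(\RS\setminus E)$, and each $H_\lambda$ is a diffeomorphism off $E$.
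\item[(ii)] Let $\tilde h$ be a holomorphic motion of $\tilde E$, and let $Q_\lambda$, $\lambda\in\D$, be a holomorphic family of rational maps of a fixed positive degree. Suppose that $E_\lambda$ contains the critical values of $Q_\lambda$, that $Q_\lambda^{-1}(E_\lambda)=\tilde E_\lambda$, and that $Q_\lambda\circ\tilde h_\lambda=h_\lambda\circ Q_0$. Then $Q_\lambda\circ\tilde H_\lambda=H_\lambda\circ Q_0$.
\item[(iii)] Let $h^n$ be holomorphic motions of sets $E^n$ converging to $E$ in the Hausdorff metric. If $h^n_\lambda(z_n)\to h_\lambda(z)$ locally uniformly in $\lambda$ whenever $E^n\ni z_n\to z$, then $H^n\to H$ uniformly on $\D_r\times\RS$ in the spherical metric.
\end{enumerate}
\end{theorem}

In degree one, (ii) is conformal naturality. We do not assert that $H$ continues the Bers--Royden extension: we impose harmonicity on an auxiliary vector field, not on the complex dilatation.

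We start from the nonlinear $\db$-equation and the reflection in the parameter that Chirka \cite{Ch} used to reprove Theorem \ref{known} (ii); see also \cite{CR,GJW}. In that proof, $E$ is finite and its velocity is extended by bump functions, with bounds that degenerate as $E$ grows. In Section \ref{flow}, we solve the equation uniquely for all quasiconformal vector fields, which need not be Lipschitz, and we bound the dilatation of the solution pointwise. Thus a good \emph{linear} extension of the velocity produces a good extension of the motion. Theorem \ref{main1} is deduced in Section \ref{canonical}.

We turn to Teichm\"uller spaces. Let $\UH$ and $\UH^*$ be the upper and lower half-planes, and $M$ the open unit ball of $L^\infty(\UH^*)$. For $\mu\in M$, take a quasiconformal mapping of $\RS$ with complex dilatation $\mu$ on $\UH^*$ and $0$ on $\UH$, and let $\Phi(\mu)$ be its Schwarzian derivative on $\UH$. The universal Teichm\"uller space $T:=\Phi(M)$ is a domain in the Banach space of analytic functions with norm $\sup(\im w)^2|\varphi(w)|$. For a Fuchsian group $\Gamma$, the image of the $\Gamma$-invariant coefficients is $T(\Gamma)$. Earle, Kra and Krushkal \cite{EKK} proved that holomorphic maps $\D\to T(\Gamma)$ lift holomorphically through $\Phi$. We find lifts with a local bound. For $z\in\UH^*$, set
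\[
\mathcal M_R\varphi(z):=\sup\{(\im w)^2|\varphi(w)|: d_{\UH}(w,\bar z)\le R\},
\]
where $d_\UH$ is the hyperbolic distance.

\begin{theorem}\label{main2}
Fix $0<r<1$. To every holomorphic map $\lambda\mapsto\varphi_\lambda$ of $\D$ into $T$ and every $\mu_0\in\Phi^{-1}(\varphi_0)$, one can assign a holomorphic map $\lambda\mapsto\mu_\lambda$ of $\D_r$ into $M$, starting at $\mu_0$, such that $\Phi(\mu_\lambda)=\varphi_\lambda$ and
\begin{equation}\label{pointwise}
|\mu_\lambda(z)-\mu_0(z)|\le C|\lambda|\int_{|\zeta|<(1+r)/2}\mathcal M_R\dot\varphi_\zeta(z)\,dA(\zeta)
\end{equation}
for almost every $z\in\UH^*$. The constants $C$ and $R$ depend only on $r$ and $\|\mu_0\|_\infty$. The assignment commutes with pull-back by ${\rm PSL}(2,\mathbb R)$.
\end{theorem}

No smallness of $\varphi_\lambda$ is required. The estimate is suited to the subspaces of $T$ defined by boundary conditions. Write $y=|\im z|$, and let $X$ be the Banach space of all $\mu\in L^\infty(\UH^*)$ satisfying one fixed condition among the following:
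\begin{itemize}
\item $\mu(z)\to0$ essentially uniformly as $y\to0$;
\item $\int|\mu|^py^{-2}dA<\infty$, for a given $p\ge1$;
\item $|\mu|^2y^{-1}dA$ is a Carleson measure;
\item $|\mu|^2y^{-1}dA$ is a vanishing Carleson measure.
\end{itemize}
The norm of $X$ includes $\|\mu\|_\infty$. We also allow the corresponding conditions on the disk, transferred by the Cayley transform. Let $A_X$ be the space of analytic $\varphi$ on $\UH$ with $y^2\varphi(\bar z)\in X$. The sets $\Phi(M\cap X)$, with the complex structure from $A_X$, are the little, $p$-integrable (Weil--Petersson for $p=2$), BMO and VMO Teichm\"uller spaces; see \cite{AZ,HWS,Sh,SW,TT}.

\begin{corollary}\label{subspaces}
Let $\lambda\mapsto\varphi_\lambda\in T\cap A_X$ be holomorphic on $\D$ as a map into $A_X$, and let $\mu_0\in M\cap X$ satisfy $\Phi(\mu_0)=\varphi_0$. Then for every $r<1$, the lift in Theorem \ref{main2} is a holomorphic map of $\D_r$ into $M\cap X$ with respect to the norm of $X$.
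\end{corollary}

For the VMO Teichm\"uller space on the half-plane, the existence of $\mu_0$ for each single point of $T\cap A_X$ is the application obtained in \cite{WM}. Hence every closed holomorphic disk in that space lifts. Theorem \ref{main2} and its corollary are proved in Section \ref{lifting}.

The simplest holomorphic disks are $\lambda\mapsto\Phi(\lambda\nu)$ for a single coefficient $\nu$. In Section \ref{linear}, we use the smoothness in Theorem \ref{main1} to show that, up to shrinking, there are no others through the base point.

\begin{theorem}\label{main3}
Fix $0<r<1$.
\begin{enumerate}
\item[(i)] For every holomorphic motion $h$ of $E$ over $\D$, there are a measurable function $\nu$ with $|\nu|=1$ and a holomorphic motion $L$ of $\RS$ over $\D$ such that $L_\lambda=h_{r\lambda}$ on $E$ and $L_\lambda$ has complex dilatation $\lambda\nu$ off $E$.
\item[(ii)] For every Fuchsian group $\Gamma$ and every holomorphic map $\lambda\mapsto\varphi_\lambda$ of $\D$ into $T(\Gamma)$ with $\varphi_0=0$, there is a $\Gamma$-invariant Beltrami differential $\nu$ with $|\nu|=1$ such that $\varphi_{r\lambda}=\Phi(\lambda\nu)$ for all $\lambda\in\D$.
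\end{enumerate}
\end{theorem}

The proof follows the Baire category form of convex integration (see \cite{DS,Ki}). Its elementary step is the averaging of Herglotz functions by laminates, which is familiar in the theory of composites \cite{Mi}.

The range $r<1$ is exact. In Section \ref{sharp}, we show that smoothness, continuity, lifting to $X$, and linearity are each impossible in general over the whole disk.

\section{Preliminaries on motions and vector fields}\label{prelim}

In this section, we recall standard facts (see \cite{AIM,BR,GL}) and describe the linear extension used for Theorem \ref{main1}.

\subsection{Quasiconformal vector fields}
A mapping or a motion is \emph{normalized} if it fixes $0,1,\infty$. Let $G$ be a holomorphic motion of $\RS$ over $\D$. Then $G$ is jointly continuous, each $G_\lambda$ is quasiconformal, and its complex dilatation $\mu_\lambda$ is a holomorphic $L^\infty$-valued function with $\|\mu_\lambda\|_\infty\le|\lambda|$. The normalized motions of $\RS$ form a compact metrizable space under locally uniform convergence on $\D\times\RS$.

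\begin{definition}
A (normalized) \emph{quasiconformal vector field} is a continuous function $V$ on $\C$ with $V(0)=V(1)=0$, $V(z)=o(|z|^2)$ at $\infty$, and distributional derivative $\db V\in L^\infty(\C)$.
\end{definition}

We regard $V$ as a vector field on $\RS$ vanishing at $\infty$. It belongs to $W^{1,2}_{\rm loc}$ and is recovered from $\db V$, which can be any bounded function, by
\begin{equation}\label{potential}
V(z)=-\frac1\pi\int_\C\db V(\zeta)\,k_z(\zeta)\,dA(\zeta),\qquad k_z(\zeta):=\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)}.
\end{equation}
If $\|\db V\|_\infty\le\beta$ and $a\ge2$, then
\begin{equation}\label{loglip}
\begin{aligned}
|V(z)|&\le C\beta|z|\log|z| &&(|z|\ge2),\\
|V(z)-V(w)|&\le C_a\beta|z-w|\log\frac{6a}{|z-w|}\quad &&(|z|,|w|\le a).
\end{aligned}
\end{equation}
The same estimates hold in the coordinate $1/z$. For a normalized motion $G$ of $\RS$, the \emph{velocity} $W_\lambda:=\dot G_\lambda\circ G_\lambda^{-1}$ is a quasiconformal vector field. By the Ahlfors--Bers variational formula and the Schwarz lemma,
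\begin{equation}\label{velocity}
\|\db W_\lambda\|_\infty\le(1-|\lambda|^2)^{-1},\qquad \db W_0=\dot\mu_0.
\end{equation}

\subsection{Harmonic extension}
Let $0,1,\infty\in E$ and $\Omega:=\RS\setminus E$. Let $\rho$ be the hyperbolic density on each component of $\Omega$, and $A^1(\Omega)$ the space of integrable analytic functions. A bounded function on $\Omega$ is a \emph{harmonic} Beltrami differential if it has the form $\rho^{-2}\bar q$ with $q$ analytic. We use three known results.
\begin{itemize}
\item For $\nu\in L^\infty(\Omega)$, there is a unique harmonic $P\nu$ such that $\nu-P\nu$ annihilates $A^1(\Omega)$. It satisfies $\|P\nu\|_\infty\le3\|\nu\|_\infty$ (see \cite{Kr}).
\item The functions $k_e$, $e\in E\setminus\{\infty\}$, span a dense subspace of $A^1(\Omega)$ (Bers \cite{Ber}).
\item If $E^n\to E$ in the Hausdorff metric, then the hyperbolic densities of the complements converge locally uniformly on $\Omega$ (Hejhal \cite{He}).
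\end{itemize}

\begin{lemma}\label{harmonic}
Let $W$ be a quasiconformal vector field with $\|\db W\|_\infty\le\beta$.
\begin{enumerate}
\item[(i)] There is a unique quasiconformal vector field $V$ such that $V=W$ on $E$ and $\db V$ is harmonic on $\Omega$. It satisfies $\|\db V\|_\infty\le3\beta$.
\item[(ii)] If $E^n\to E$, and $W^n\to W$ locally uniformly with $\|\db W^n\|_\infty\le\beta$, then $V^n\to V$ locally uniformly.
\item[(iii)] If the disk $D(z_0,2\delta)$ lies in $\Omega$, then for $|\xi|<\delta$,
\begin{equation}\label{series}
V(z_0+\xi)=\sum_{j,k\ge0}c_{jk}\,\xi^j\bar\xi^k,\qquad |c_{jk}|\le C\delta^{-j-k},
\end{equation}
where $C$ depends only on $\beta$ and an upper bound for $|z_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $V$ by \eqref{potential}, with $\db V=P(\db W|_\Omega)$ on $\Omega$ and $\db V=\db W$ on $E$. Since $k_e\in A^1(\Omega)$, we have $V=W$ on $E$. The difference $Y$ of two such fields vanishes on $E$, so $\db Y=0$ almost everywhere on $E$. By \eqref{potential} and the density theorem, the harmonic differential $\db Y|_\Omega$ annihilates $A^1(\Omega)$. Hence $\db Y=0$ and $Y=0$.

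(ii) The sequence $V^n$ is precompact by \eqref{loglip}, and every limit is a quasiconformal vector field equal to $W$ on $E$. Write $\db V^n=\rho_n^{-2}\bar q_n$ off $E^n$. As $\rho_n\to\rho$, the $q_n$ form a normal family on $\Omega$, so the $\db$-derivative of the limit is harmonic. By (i), the limit is $V$.

(iii) Let $\psi:D(z_0,2\delta)\to\D$ be a branch of the inverse of a universal covering map, with $\psi(z_0)=0$. There is an analytic $q$ on $\D$ with $(1-|w|^2)^2|q(w)|\le3\beta$ such that $\db V(z)=B(z,\bar z)$, where
\[
B(z,\bar w):=\bigl(1-\psi(z)\overline{\psi(w)}\bigr)^2\;\overline{q(\psi(w))\psi'(w)}\,/\psi'(z).
\]
For $z,w\in D(z_0,\delta)$, this function is holomorphic in $(z,\bar w)$. It is bounded there by $C\beta$, by the Schwarz lemma and the Koebe distortion theorem. Let $B_1$ be its primitive in the second variable vanishing at $\bar z_0$. Then $V(z)-B_1(z,\bar z)$ is analytic, and it is bounded by \eqref{loglip} because $2\delta\le|z_0|$. The Cauchy estimates give \eqref{series}.
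\end{proof}

\subsection{The Cauchy transform}
For $\alpha\in L^\infty(\D)$, extended by zero, put
\[
\mathcal C\alpha(t):=\frac1\pi\int_\D\frac{\alpha(\tau)}{t-\tau}\,dA(\tau).
\]
The operator $\mathcal C:L^\infty(\D)\to C(\RS)$ is compact and has norm at most $2$. Moreover, $\mathcal C\alpha\in W^{1,2}_{\rm loc}$, $(\mathcal C\alpha)_{\bar t}=\alpha$, and $\mathcal C\alpha(\infty)=0$. By Liouville's theorem, every $\xi\in C(\RS)$ obeys the similarity principle
\begin{equation}\label{similarity}
\xi_{\bar t}=\alpha\xi\quad\Longrightarrow\quad \xi=\xi(\infty)\exp(\mathcal C\alpha).
\end{equation}

\section{Integration of vector fields in complex time}\label{flow}

A family of vector fields $V_\lambda$ need not be the velocity of a holomorphic motion, since the system $\dot u=V_\lambda(u)$, $u_{\bar\lambda}=0$ is overdetermined. In this section, we replace this system by a determined equation on the double of the parameter disk.

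Fix $0<r<1$. Define $\kappa:\RS\to\overline{\D}_r$ by $\kappa(t)=r\bar t$ for $|t|\le1$ and $\kappa(t)=r/t$ for $|t|\ge1$. Then $\kappa_{\bar t}=r1_\D$.

\begin{definition}
An \emph{admissible field} with bound $\beta$ is a continuous function $V_\lambda(z)$ on $\overline\D_r\times\C$ such that each $V_\lambda$ is a quasiconformal vector field with $\|\db V_\lambda\|_\infty\le\beta$. A \emph{trajectory} is a continuous function $u:\RS\to\C$ satisfying
\begin{equation}\label{equation}
u_{\bar t}=\kappa_{\bar t}\,V_{\kappa(t)}(u(t))
\end{equation}
in the sense of distributions on $\C$.
\end{definition}

The trajectories with $u(\infty)=z$ are the solutions in $C(\RS)$ of
\[
\mathcal N(u):=u-r\,\mathcal C[V_\kappa(u)]=z.
\]
We say that $V$ is \emph{$C^1$ along $u$} if the first $z$-derivatives of $V_{r\bar t}(z)$ exist and are jointly continuous near the graph of $u|_{\overline\D}$. We say that $V$ is \emph{analytic along $u$} if $V_{r\bar t}$ has an expansion \eqref{series} at $u(t)$, with $C$ and $\delta$ independent of $t\in\overline\D$. In the latter case the coefficients are continuous in $t$ by a normal family argument, so $V$ is also $C^1$ along $u$.

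\begin{theorem}\label{integration}
Let $V$ be an admissible field with bound $\beta$.
\begin{enumerate}
\item[(i)] For every $z\in\C$, there is exactly one trajectory $u_z$ with $u_z(\infty)=z$. Each map $U_t(z):=u_z(t)$ is a normalized $K$-quasiconformal homeomorphism, where $K$ depends only on $\beta$.
\item[(ii)] If admissible fields $V^n$ with bound $\beta$ converge to $V$ locally uniformly, then $U^n\to U$ uniformly on $\RS\times\RS$ in the spherical metric.
\item[(iii)] If $V$ is $C^1$ (respectively, analytic) along $u=u_{z_0}$, then $z\mapsto u_z\in C(\RS)$ is $C^1$ (respectively, real-analytic) near $z_0$. The differential of $U_t$ at $z_0$ is invertible, and its dilatation $K_t(z_0)$ satisfies
\begin{equation}\label{dilatation}
\log K_t(z_0)\le\frac2\pi\int_\D\frac{|\db V_{r\bar\tau}(u(\tau))|}{|t-\tau|}\,dA(\tau)\le4\beta.
\end{equation}
\end{enumerate}
\end{theorem}

We divide the proof into three claims.

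\begin{claim}\label{local}
Suppose that $V$ is $C^1$ (respectively, analytic) along a trajectory $u$, and let $z_0=u(\infty)$. Then $u$ belongs to a family of trajectories $u_z$ with $u_z(\infty)=z$, defined for $z$ near $z_0$, that has the properties in {\rm (iii)}.
\end{claim}

\begin{proof}
The map $\mathcal N$ is $C^1$ (respectively, real-analytic) near $u$ in the real Banach space $C(\RS)$. Its derivative is
\[
\xi\mapsto\xi-\mathcal C(a\xi+b\bar\xi),\qquad a:=r\,\partial V_\kappa(u)1_\D,\quad b:=r\,\db V_\kappa(u)1_\D.
\]
An element of the kernel vanishes at $\infty$ and satisfies $|\xi_{\bar t}|\le(|a|+|b|)|\xi|$, so it is zero by \eqref{similarity}. By the Fredholm alternative the derivative is invertible, and the inverse function theorem gives $u_z=\mathcal N^{-1}(z)$.

The derivative $\xi$ of $u_z$ at $z_0$ in a unit direction $\omega$ satisfies $\xi_{\bar t}=a\xi+b\bar\xi$ and $\xi(\infty)=\omega$. By \eqref{similarity}, it has no zeros and
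\[
\xi=\omega\exp(\mathcal Ca)\exp\bigl(\mathcal C(b\bar\xi/\xi)\bigr).
\]
The factor $\exp(\mathcal Ca)$ does not depend on $\omega$. It therefore cancels in the quotient of $|\xi(t)|$ for two directions, and \eqref{dilatation} follows.
\end{proof}

\begin{claim}\label{existence}
There are trajectories $u_z$, $z\in\C$, with $u_z(\infty)=z$, such that $U_t(z)=u_z(t)$ is jointly continuous and each $U_t$ is normalized and $K(\beta)$-quasiconformal.
\end{claim}

\begin{proof}
Assume first that $V$ has compact support and continuous first $z$-derivatives. The Schauder fixed point theorem gives a solution of $\mathcal N(u)=z$ for every $z$. Since $V$ is Lipschitz in $z$, we may apply \eqref{similarity} to the difference of two trajectories; if they meet, they coincide. Thus $u_z$ is unique and $U_t$ is injective. Moreover, $U_t$ fixes $0$, $1$ and all large $z$, because these constants are trajectories. By Claim \ref{local}, $U_t$ is an $e^{4\beta}$-quasiconformal diffeomorphism of $\C$.

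In general, fix a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Mollify $V_\lambda$ in $z$ at scale $1/n$, subtract the affine function that restores the zeros at $0$ and $1$, and multiply by $\eta(n^{-1}\log|z|)$. The resulting fields $V^n$ converge to $V$ locally uniformly. The gradient of the cut-off is $O(1/(n|z|))$, and on its support the field is $O(\beta n|z|)$ by \eqref{loglip}. So $V^n$ is admissible with bound $C\beta$ for an absolute constant $C$.

The corresponding maps $U^n_t$ are normalized and $e^{4C\beta}$-quasiconformal. Hence they are locally bounded and equicontinuous in $z$, uniformly in $n$ and $t$. The integral equation and the compactness of $\mathcal C$ then give equicontinuity in $t$. Any subsequential limit has the required properties.
\end{proof}

\begin{claim}\label{uniqueness}
Every trajectory $u$ is one of the trajectories in Claim \ref{existence}.
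\end{claim}

\begin{proof}
The set $Z:=\{U_t^{-1}(u(t)):t\in\RS\}$ is compact in $\C$. Take $z_0\in\partial Z$ and $z_n\notin Z$ with $z_n\to z_0$. Then $u-u_{z_n}$ has no zero on $\RS$, whereas $u(t_0)=u_{z_0}(t_0)$ for some $t_0$. Let $a\ge2$ bound all these trajectories.

Fix any $t_1\in\RS$. Since $\RS$ is simply connected, there is a continuous branch
\[
\ell_n:=\log\frac{u-u_{z_n}}{6a},\qquad |\im\ell_n(t_1)|\le\pi.
\]
By \eqref{loglip},
\[
|(\ell_n)_{\bar t}|\le C_a\beta\,|\re\ell_n|\,1_\D\le C_a\beta\,|\ell_n|\,1_\D.
\]
Applying \eqref{similarity} to $\ell_n$, we obtain
\[
|\ell_n(t_0)|\le e^{4C_a\beta}\bigl(|\re\ell_n(t_1)|+\pi\bigr).
\]
The left side tends to infinity. As $\re\ell_n<0$, it follows that $u(t_1)-u_{z_n}(t_1)\to0$. Therefore $u=u_{z_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integration}]
Claims \ref{existence} and \ref{uniqueness} give (i), and then Claim \ref{local} gives (iii). In (ii), the sequence $U^n$ is precompact as in the proof of Claim \ref{existence}. Every limit consists of trajectories of $V$, so it equals $U$.
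\end{proof}

Trajectories are holomorphic for $|t|>1$. Consequently,
\[
H_\lambda:=U_{r/\lambda}\qquad(\lambda\in\D_r)
\]
is a holomorphic motion of $\RS$, which we call the motion \emph{generated} by $V$. We say that $V$ is \emph{tangent} to a normalized motion $h$ of $E$ over $\D$ if $\dot h_\lambda=V_\lambda\circ h_\lambda$ on $E\setminus\{\infty\}$ for $|\lambda|\le r$.

\begin{corollary}\label{tangent}
If $V$ is tangent to $h$, then $U_t=h_{\kappa(t)}$ on $E$; in particular, $H$ extends $h$. Suppose further that $\tilde V$ is tangent to $\tilde h$, and that $Q_\lambda$ is a holomorphic family of rational maps with $Q_\lambda^{-1}(E_\lambda)=\tilde E_\lambda$ and
\begin{equation}\label{related}
\dot Q_\lambda+Q_\lambda'\tilde V_\lambda=V_\lambda\circ Q_\lambda\quad\text{off }\tilde E_\lambda.
\end{equation}
Then $Q_\lambda\circ\tilde H_\lambda=H_\lambda\circ Q_0$ off $\tilde E$.
\end{corollary}

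\begin{proof}
For finite $e\in E$, the function $h_{\kappa(t)}(e)$ is a trajectory by the chain rule, so it is $u_e$. For $z\notin\tilde E$, injectivity now gives $\tilde u_z(t)\notin\tilde E_{\kappa(t)}$. Hence $Q_{\kappa(t)}(\tilde u_z(t))$ is finite. It is a trajectory of $V$ by \eqref{related}, so it is $u_{Q_0(z)}$.
\end{proof}

\section{The canonical extension (proof of Theorem \ref{main1})}\label{canonical}

In this section, we apply Theorem \ref{integration} to the harmonic extension of the velocity.

\begin{proof}[Proof of Theorem \ref{main1}]
We first treat normalized motions. Take any extension $G$ of $h$ given by Theorem \ref{known} (ii), with velocity $W_\lambda$. Let $V_\lambda$ be the field that Lemma \ref{harmonic} associates with $W_\lambda$ and $E_\lambda$. It is independent of $G$, because $h$ determines $W_\lambda$ on $E_\lambda$. By \eqref{velocity} and Lemma \ref{harmonic} (i) and (ii), $V$ is admissible with bound $3/(1-r^2)$, and it is tangent to $h$. We define $H$ as the motion generated by $V$.

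For $z\notin E$, the distance from $u_z(t)$ to $E_{\kappa(t)}$ has a positive lower bound by Corollary \ref{tangent} and compactness. By Lemma \ref{harmonic} (iii), $V$ is analytic along $u_z$. Thus $z\mapsto u_z$ is real-analytic with values in the Banach space of continuous functions on $\RS$ that are holomorphic for $|t|>1$. Together with the invertibility in Theorem \ref{integration} (iii), this proves (i).

We next prove (ii) when both motions are normalized. The map $(\lambda,w)\mapsto(\lambda,Q_\lambda(w))$ is an unbranched covering of $\{(\lambda,w):w\notin E_\lambda\}$ by $\{(\lambda,w):w\notin\tilde E_\lambda\}$. Lifting the graphs of $G$, we extend $\tilde h$ to a holomorphic motion $\tilde G$ of $\RS$ with $Q_\lambda\circ\tilde G_\lambda=G_\lambda\circ Q_0$. Differentiation shows that $\tilde W$ and $W$ satisfy \eqref{related}. Consider the pulled-back vector field
\[
Y:=\frac{(V_\lambda-W_\lambda)\circ Q_\lambda}{Q_\lambda'}.
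\]
The field $V_\lambda-W_\lambda$ vanishes at the critical values. So \eqref{loglip} gives $Y=O(|\xi|\log(1/|\xi|))$ in a local coordinate $\xi$ centered at a critical point. These points are therefore removable, and $Y$ is a quasiconformal vector field vanishing on $\tilde E_\lambda$. Off this set,
\[
\db(\tilde W_\lambda+Y)=(\db V_\lambda\circ Q_\lambda)\,\overline{Q_\lambda'}/Q_\lambda',
\]
which is harmonic because a covering is a local hyperbolic isometry. By uniqueness, $\tilde V_\lambda=\tilde W_\lambda+Y$. Hence $\tilde V$ and $V$ satisfy \eqref{related}, and Corollary \ref{tangent} gives (ii).

For a general motion, choose three points of $E$ and let $A_\lambda$ be the M\"obius transformation sending their images under $h_\lambda$ to $0,1,\infty$. We extend the normalized motion $A_\lambda\circ h_\lambda\circ A_0^{-1}$ and undo the normalization. By the degree one case of (ii) just proved, the result does not depend on the three points. Properties (i) and (ii) then hold in general.

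In (iii), we may assume that all motions are normalized, by choosing convergent triples. Along a subsequence, the auxiliary motions $G^n$ converge to an extension $G$ of $h$. If $\lambda_n\to\lambda$ in $\overline\D_r$, then $E^n_{\lambda_n}\to E_\lambda$ and $W^n_{\lambda_n}\to W_\lambda$. By Lemma \ref{harmonic} (ii), $V^n\to V$ locally uniformly on $\overline\D_r\times\C$. The limit does not depend on the subsequence, and Theorem \ref{integration} (ii) completes the proof.
\end{proof}

\section{Lifts controlled by the Schwarzian derivative (proof of Theorem \ref{main2})}\label{lifting}

The harmonic extension is not local. In this section, we use an infinitesimal Ahlfors--Weill formula instead. It comes from the construction of local sections by quasiconformal reflections, due to Ahlfors \cite{Ah} and made conformally natural by Earle and Nag \cite{EN}.

Put $s:=(1+r)/2$. Unless otherwise stated, constants depend only on $r$ and $\|\mu_0\|_\infty$. Let $f_\lambda$ be the normalized conformal mapping of $\UH$ with Schwarzian derivative $\varphi_\lambda$. It depends holomorphically on $\lambda$, up to the boundary, because $\Phi$ has local holomorphic sections. Let $F_0$ be the extension of $f_0$ with complex dilatation $\mu_0$. Then
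\[
h_\lambda:=f_\lambda\circ f_0^{-1}
\]
is a normalized holomorphic motion of $E:=\overline{f_0(\UH)}$. Take an extension $G$ of $h$ with velocity $W_\lambda$. On $f_\lambda(\UH)$, the field $W_\lambda=\dot f_\lambda\circ f_\lambda^{-1}$ is analytic. Differentiating the chain rule for the Schwarzian derivative gives
\begin{equation}\label{third}
(W_\lambda'''\circ f_\lambda)\,(f_\lambda')^2=\dot\varphi_\lambda.
\end{equation}

We recall the properties of the barycentric extension \cite{DE}. It is a conformally natural diffeomorphism, and it depends continuously on the boundary homeomorphism, with all derivatives on compact sets. If the boundary map has a $K$-quasiconformal extension, then the barycentric extension is quasiconformal and hyperbolically bi-Lipschitz, with constants depending only on $K$.

Let $g_\lambda$ be the normalized conformal mapping of $\UH^*$ onto $\Omega_\lambda:=\RS\setminus E_\lambda$. Extend $f_\lambda$ to a mapping $\hat f_\lambda$ of $\RS$ so that $g_\lambda^{-1}\circ\hat f_\lambda$ is the barycentric extension of its boundary values. Since $G_\lambda\circ F_0$ also extends $f_\lambda$, the maps $\hat f_\lambda$ are uniformly quasiconformal for $|\lambda|\le s$. Define the reflection $J_\lambda$ on $\Omega_\lambda$ by
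\[
J_\lambda(\hat f_\lambda(\zeta))=f_\lambda(\bar\zeta)\qquad(\zeta\in\UH^*).
\]
Write $w=J_\lambda(z)$, and let $d$ denote the Euclidean distance to $\partial\Omega_\lambda$. The quasisymmetry of $\hat f_\lambda$, the hyperbolic Lipschitz bound and the Koebe theorem give
\begin{equation}\label{reflection}
|z-w|\asymp d(z)\asymp d(w),\qquad |DJ_\lambda(z)|\le C.
\end{equation}
Set $V_\lambda:=W_\lambda$ on $E_\lambda$, and
\begin{equation}\label{AWfield}
V_\lambda(z):=W_\lambda(w)+W_\lambda'(w)(z-w)+\tfrac12W_\lambda''(w)(z-w)^2\qquad(z\in\Omega_\lambda).
\end{equation}
This field does not depend on $G$.

\begin{lemma}\label{AWlemma}
The field $V$ is admissible over $\overline\D_s$ with a bound $C$, and it is tangent to $h$. Its first $z$-derivatives are jointly continuous for $z\in\Omega_\lambda$, and
\begin{equation}\label{AWbound}
|\db V_\lambda(\hat f_\lambda(\zeta))|\le C(\im\zeta)^2|\dot\varphi_\lambda(\bar\zeta)|\qquad(\zeta\in\UH^*).
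\end{equation}
\end{lemma}

\begin{proof}
By the compactness of normalized quasiconformal mappings, $g_\lambda$ and the boundary map $g_\lambda^{-1}\circ f_\lambda$ are continuous in $\lambda$. Hence $J_\lambda$, $V_\lambda$ and their $z$-derivatives are jointly continuous for $z\in\Omega_\lambda$. From \eqref{AWfield},
\[
\db V_\lambda(z)=\tfrac12W_\lambda'''(w)(z-w)^2\,\db J_\lambda(z).
\]
Since $d(w)\le2|\im\zeta|\,|f_\lambda'(\bar\zeta)|$, formulas \eqref{third} and \eqref{reflection} yield \eqref{AWbound}. Its right side is uniformly bounded, by the boundedness of $T$ and the Cauchy estimate in $\lambda$.

It remains to examine $Y:=V_\lambda-W_\lambda$ at the boundary. Apply \eqref{loglip} and the Cauchy estimates to $W_\lambda-W_\lambda(w)$ in $D(w,d(w))$. On bounded sets we get $Y=O(d\log(1/d))$ as $d\to0$, so $Y$ is continuous. Since $0\in\partial\Omega_\lambda$, we also get $Y=O(|z|\log|z|)$ at infinity. With $\eta$ as in Claim \ref{existence}, put $\chi_n:=\eta(n^{-1}\log(1/d))$. Then $\chi_nY\to Y$ locally uniformly, while $Y\db\chi_n$ is locally uniformly bounded and tends to zero almost everywhere. Therefore the distribution $\db Y$ is its classical value on $\Omega_\lambda$, extended by zero.

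Thus the $V_\lambda$ are quasiconformal vector fields with a common bound. They are continuous in $\lambda$ at points off $\partial\Omega_\lambda$, and equicontinuous in $z$ by \eqref{loglip}. Hence $V$ is jointly continuous. Tangency holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Section \ref{flow} with $s$ in place of $r$, and let $H$ be the motion generated by $V$. The mapping $F_\lambda:=H_\lambda\circ F_0$ extends $f_\lambda$. Its complex dilatation $\mu_\lambda$ is holomorphic in $\lambda$ and satisfies $\Phi(\mu_\lambda)=\varphi_\lambda$.

By Corollary \ref{tangent}, the uniformly quasiconformal maps
\[
\hat f_{\kappa(\tau)}^{-1}\circ U_\tau\circ F_0:\UH^*\to\UH^*
\]
are the identity on the boundary. Such maps move every point by a bounded hyperbolic distance $R$, as one sees from compactness after conjugating by real affine maps. It follows from \eqref{AWbound} that
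\[
|\db V_{s\bar\tau}(U_\tau(F_0(z)))|\le C\,\mathcal M_R\dot\varphi_{s\bar\tau}(z)\qquad(z\in\UH^*,\ |\tau|\le1).
\]
The composition formula for complex dilatations gives
\[
|\mu_\lambda(z)-\mu_0(z)|\le2|\mu_{H_\lambda}(F_0(z))|\le\log K_{s/\lambda}(F_0(z)).
\]
For $|\lambda|<r$ and $|\tau|\le1$, we have $|s/\lambda-\tau|\ge(s-r)/|\lambda|$. So \eqref{dilatation} yields \eqref{pointwise}.

Finally, let a tilde mark the objects constructed from the pull-backs of $\varphi_\lambda$ and $\mu_0$ by $\gamma\in{\rm PSL}(2,\mathbb R)$. There is a holomorphic family of M\"obius transformations $Q_\lambda$ with
\[
f_\lambda\circ\gamma=Q_\lambda\circ\tilde f_\lambda,\qquad F_0\circ\gamma=Q_0\circ\tilde F_0,\qquad J_\lambda\circ Q_\lambda=Q_\lambda\circ\tilde J_\lambda.
\]
On $f_\lambda(\UH)$, the first identity gives $W_\lambda=(Q_\lambda)_*\tilde W_\lambda+\dot Q_\lambda\circ Q_\lambda^{-1}$, where the last term is a holomorphic vector field on $\RS$. For fixed $w$, the polynomial in \eqref{AWfield} is the unique holomorphic vector field on $\RS$ with the same $2$-jet as $W_\lambda$ at $w$. Hence $\tilde V$ and $V$ satisfy \eqref{related}. By Corollary \ref{tangent}, $F_\lambda\circ\gamma=Q_\lambda\circ\tilde F_\lambda$, so $\tilde\mu_\lambda$ is the pull-back of $\mu_\lambda$.
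\end{proof}

\begin{proof}[Proof of Corollary \ref{subspaces}]
We first check that $\mathcal M_R:A_X\to X$ is bounded. This is clear for the little space. For the others, put $\psi(z)=y^2|\varphi(\bar z)|$. The sub-mean value inequality gives
\[
(\mathcal M_R\varphi(z))^p\le C_{p,R}\int_{B(z,R+1)}\psi^p\,y^{-2}dA,
\]
where $B(z,R+1)$ is a hyperbolic disk. By Fubini's theorem, this settles the integrable case. The values of $y$ on such a disk are comparable. So the case $p=2$ also bounds the integral of $(\mathcal M_R\varphi)^2/y$ over a Carleson box by a constant times that of $\psi^2/y$ over a box larger by a fixed factor. This settles both Carleson conditions. The same arguments apply on the disk.

Being sublinear, $\mathcal M_R$ is then continuous. The integral in \eqref{pointwise} therefore converges in $X$, and there is $m\in X$ with $|\mu_\lambda-\mu_0|\le m$ for all $|\lambda|<r$. Write $\mu_\lambda=\mu_0+\sum_{n\ge1}c_n\lambda^n$ in $L^\infty$. The Cauchy formula gives $|c_n|\le r^{-n}m$. Hence $c_n\in X$ and $\|c_n\|_X\le r^{-n}\|m\|_X$, so the series converges in $X$ on $\D_r$.
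\end{proof}

\section{Application to linear families (proof of Theorem \ref{main3})}\label{linear}

By the Schwarz lemma, the complex dilatation of a motion is linear in $\lambda$ wherever its first Taylor coefficient has modulus one. In this section, we increase that modulus by adding rapid oscillations away from $E$.

We may assume that $h$ is normalized and that $\Omega=\RS\setminus E$ is not empty. Apply Theorem \ref{main1} with a radius between $r$ and $1$, and rescale the parameter. This gives a motion $H$ of $\RS$ over a neighborhood of $\overline\D$, smooth off $E$, with $H_\lambda=h_{r\lambda}$ on $E$. Let $\mathcal G$ be the set of maps $G:\overline\D\times\RS\to\RS$ such that
\begin{itemize}
\item $G_0$ is the identity, and $G$ is holomorphic in $\lambda\in\D$;
\item on $\overline\D\times\Omega$, $G$ is finite and smooth, with positive Jacobian in $z$;
\item $G=H$ for all $z$ outside some compact subset of $\Omega$.
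\end{itemize}
Then $H\in\mathcal G$. For $G\in\mathcal G$, each $G_\lambda$ is a local homeomorphism of the sphere, hence a homeomorphism. So $\mathcal G$ lies in the compact space of normalized motions of $\RS$ over $\D$. Every element of its closure $\overline{\mathcal G}$ agrees with $H$ on $E$.

Let $\sigma$ be the spherical area of total mass one. For $G\in\overline{\mathcal G}$, set
\[
m_G:=\db\dot G_0,\qquad I(G):=\int_\Omega(1-|m_G|^2)\,d\sigma.
\]
By \eqref{velocity}, $m_G$ is the first Taylor coefficient of the complex dilatation and $|m_G|\le1$. The map $G\mapsto m_G$ is weak* continuous. Hence $I$ is nonnegative and upper semicontinuous.

\begin{lemma}\label{gain}
For every $G\in\mathcal G$, there are $G^n\in\mathcal G$ with $G^n\to G$ and
\[
\limsup_{n\to\infty}I(G^n)\le I(G)-I(G)^2/200.
\]
\end{lemma}

\begin{proof}
Write $z=x+iy\in\Omega$, $m=m_G$, and $p:=iG_x/G_y$. The Jacobian of $G_\lambda$ is $|G_y|^2\re p$, so $\re p>0$ on $\overline\D\times\Omega$. Also $p=1+2m\lambda+O(\lambda^2)$. In the Herglotz representation
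\[
p(\lambda,z)=\int_{|\omega|=1}\frac{\omega+\lambda}{\omega-\lambda}\,d\theta_z(\omega),\qquad d\theta_z:=\re p(\omega,z)\,\frac{|d\omega|}{2\pi},
\]
$\theta_z$ is therefore a probability measure with $\int\bar\omega\,d\theta_z=m$. Let $b_1$ and $b_2$ be the real and imaginary parts of $\bar\omega-m$, and put
\[
q_j(\lambda,z):=\frac14\int\frac{\omega+\lambda}{\omega-\lambda}\,b_j\,d\theta_z,\qquad e_j(z):=\tfrac12\dot q_j(0,z).
\]
The functions $q_j$ are smooth on $\overline\D\times\Omega$, because their densities are smooth. Since $b_j$ has mean zero and $|b_j|\le2$,
\begin{equation}\label{room}
q_j(0,z)=0,\qquad|\re q_j|\le\tfrac12\re p.
\end{equation}
Moreover, $e_j=\frac14\int(b_1+ib_2)b_j\,d\theta_z$, and so
\[
|e_1|+|e_2|\ge\frac14\int(b_1^2+b_2^2)\,d\theta_z=\frac{1-|m|^2}4.
\]
For one index $j$, we thus have $\int_\Omega|e_j|\,d\sigma\ge I(G)/8$. By the Cauchy--Schwarz inequality, we can choose a smooth $\chi:\Omega\to[0,1]$ of compact support with $\int\chi^2|e_j|^2d\sigma\ge I(G)^2/100$. Define
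\[
G^n:=G-\frac in\,\chi\sin(nx)\,q_j\,G_y.
\]
Uniformly on $\overline\D\times\operatorname{supp}\chi$,
\[
G^n_y=G_y+O(1/n),\qquad iG^n_x/G^n_y=p+\chi\cos(nx)\,q_j+O(1/n).
\]
By \eqref{room}, $G^n\in\mathcal G$ for large $n$, and clearly $G^n\to G$. Finally, $m_{G^n}=m+\chi\cos(nx)e_j+O(1/n)$. By the Riemann--Lebesgue lemma,
\[
I(G^n)\to I(G)-\frac12\int\chi^2|e_j|^2d\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) Let $\mathcal O$ be a nonempty open subset of $\overline{\mathcal G}$, and let $a$ be the infimum of $I$ on $\mathcal O\cap\mathcal G$. Lemma \ref{gain} gives $a\le a-a^2/200$, so $a=0$. Thus the open sets $\{I<1/n\}$ are dense in $\overline{\mathcal G}$. By the Baire category theorem, there is $L\in\overline{\mathcal G}$ with $I(L)=0$.

Expand the complex dilatation of $L_\lambda$ as $\sum_{n\ge1}c_n\lambda^n$ in $L^\infty$. For almost every $z\in\Omega$, the function $\sum c_n(z)\lambda^n$ is bounded by $1$ on $\D$ and has $|c_1(z)|=1$. By the Schwarz lemma, it equals $c_1(z)\lambda$. We take $\nu=c_1$.

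(ii) Choose $r<s<1$. Theorem \ref{main2} with $\mu_0=0$ gives a $\Gamma$-invariant lift over $\D_s$. The corresponding normalized motion $F$ satisfies $F_\lambda\circ\gamma=\gamma_\lambda\circ F_\lambda$ for $\gamma\in\Gamma$, with M\"obius transformations $\gamma_\lambda$ holomorphic in $\lambda$. Let $\Omega\subset\UH^*$ be the interior of a Dirichlet polygon for $\Gamma$. By (i), after rescaling, there is a motion $L$ over $\D$ that equals $F_{r\lambda}$ off $\Omega$ and has complex dilatation $\lambda\nu$ on $\Omega$, with $|\nu|=1$.

Redefine $F_{r\lambda}$ on each $\gamma(\Omega)$ as $\gamma_{r\lambda}\circ L_\lambda\circ\gamma^{-1}$. The image of $\gamma(\Omega)$ is unchanged, so we obtain a holomorphic motion of $\RS$, which therefore consists of quasiconformal mappings. It agrees with $F_{r\lambda}$ on $\UH$. The sets $\gamma(\Omega)$ cover almost all of $\UH^*$, so its complex dilatation there is $\lambda$ times the $\Gamma$-invariant extension of $\nu$.
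\end{proof}

\section{Failure over the whole disk}\label{sharp}

In this section, $E=\RS\setminus\D$. For $\mu\in L^\infty(\D)$ with $\|\mu\|_\infty<1$, let
\begin{equation}\label{Neumann}
f^\mu=z+\mathcal C(\mu+\mu\mathcal S\mu+\cdots)
\end{equation}
be the principal solution of the Beltrami equation, where $\mathcal S$ is the Beurling transform. Suppose that two holomorphic families $\mu_\lambda$ vanish at $\lambda=0$ and give the same motion $f^{\mu_\lambda}|_E$. By \eqref{Neumann} and the density of polynomials, their derivatives at $0$ define the same functional on $A^1(\D)$.

Call $\nu$ \emph{rigid} if $\|\nu\|_\infty=1$ and no other function of norm at most $1$ defines the same functional on $A^1(\D)$. If $q\not\equiv0$ is a polynomial, pairing with $q$ shows that $\nu=\bar q/|q|$ is rigid. For this $\nu$, the Schwarz lemma then implies that $f^{\lambda\nu}$ is the only extension of $f^{\lambda\nu}|_E$ over $\D$. This is the known uniqueness for Teichm\"uller disks (compare \cite{EKK}). We also use a theorem of Bo\v zin, Lakic, Markovi\'c and Mateljevi\'c \cite{BLMM}: there is a rigid $\nu$ whose modulus is not almost everywhere constant.

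\begin{proposition}\label{failure}
Each of the following fails for $r=1$:
\begin{enumerate}
\item[(a)] the existence of an extension as in Theorem \ref{main1} {\rm (i)};
\item[(b)] the existence of an extension operator that is continuous as in Theorem \ref{main1} {\rm (iii)}, even for the fixed set $E$;
\item[(c)] the existence of a holomorphic lift to $M\cap X$, for each space $X$ in Corollary \ref{subspaces};
\item[(d)] Theorem \ref{main3}, even if we require only $|\nu|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $q(z)=z$, the unique extension has complex dilatation $\lambda\bar z/|z|$. It is not a diffeomorphism at $0$ when $\lambda\ne0$.

(b) Theorem \ref{main3}, applied to the constant motion, gives $\nu$ with $|\nu|=1$ on $\D$ such that $f^{\lambda\nu}$ is the identity on $E$ for all $\lambda\in\D$. Approximate $\bar\nu$ in measure by functions that are constant on finitely many disjoint closed squares. Runge's theorem then provides polynomials $q_n\to\bar\nu$ almost everywhere. With $\nu_n=\bar q_n/|q_n|$, we have $f^{\pm\lambda\nu_n}\to f^{\pm\lambda\nu}$ locally uniformly on $\D\times\RS$. Both sequences converge on $E$ to the constant motion, but their unique extensions have different limits.

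(c) Consider $z+\lambda/z$ on $E$. After the Cayley transform, its Schwarzian derivative is
\[
\varphi_\lambda(w)=\frac{24\lambda}{((w+i)^2-\lambda(w-i)^2)^2},\qquad |\varphi_\lambda(w)|\le\frac{24}{(1-|\lambda|)^2|w+i|^4}.
\]
As $(w+i)^{-4}\in A_X$, this family is holomorphic into $A_X$. Take any holomorphic lift $\mu_\lambda$ over $\D$ and transfer it to the unit disk. For $z\in\D$, the holomorphic function $g(\lambda)=f^{\mu_\lambda}(z)=\sum a_n\lambda^n$ lies in the ellipse $\{w+\lambda\bar w:|w|<1\}$. Hence $|g-\lambda\bar g|\le1-|\lambda|^2$. Taking Fourier coefficients on circles and letting $|\lambda|\to1$, we find $a_1=\bar a_0$ and $a_n=0$ for $n\ge2$. So $f^{\mu_\lambda}=f^{\mu_0}+\lambda\overline{f^{\mu_0}}$ in $\D$, and
\[
|\mu_\lambda-\mu_0|=|\lambda|\,|1-\bar\mu_0\mu_\lambda|\ge|\lambda|(1-\|\mu_0\|_\infty)
\]
almost everywhere. No element of $X$ has modulus bounded away from zero.

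(d) Take a rigid $\nu$ with $|\nu|\le1-\epsilon$ on a set $Z$ of positive area, where $\epsilon>0$. Put $\mu_\lambda=\lambda\nu+\epsilon\lambda^21_Z$, so that $\|\mu_\lambda\|_\infty\le|\lambda|$. Suppose that $f^{\mu_\lambda}=f^{\lambda\tilde\nu}$ on $E$ for all $\lambda$, with $\|\tilde\nu\|_\infty\le1$. Rigidity gives $\tilde\nu=\nu$. Comparing the coefficients of $\lambda^2$ in \eqref{Neumann}, we get $\mathcal C1_Z=0$ on $E$. This is impossible, since $\pi z\,\mathcal C1_Z(z)$ tends to the area of $Z$ as $z\to\infty$.
\end{proof}

\begin{remark}
Theorem \ref{main3} and the approximation in (b) have a further consequence. Every holomorphic family of univalent functions $z+O(1/z)$ on $\{|z|>1\}$, parametrized by $\D$ and starting at the identity, is a locally uniform limit of Teichm\"uller disks $f^{\lambda\bar q/|q|}$ with polynomial $q$. This may be compared with the density of slit mappings in the classical Loewner theory.
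\end{remark}

\end{document}
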